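\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\scl}{scl}

\begin{document}

\title[Sections of surface bundles from one conjugacy class]
{Sections of surface bundles \\ from one conjugacy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baykur, Korkmaz and Monden proved that for $g\geq 2$ and $h\geq 1$, each integer $k$ with $|k|\leq 2h-2$ is the self-intersection number of a section of some genus--$g$ surface bundle over a genus--$h$ surface. We give a short proof, using only that a boundary Dehn twist is central and is a product of three commutators from a single conjugacy class closed under inversion. We also recover their formula for the commutator lengths of the powers of a boundary twist, and their Lefschetz fibrations with a maximal section and arbitrarily many critical points.
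\end{abstract}

\maketitle

\section{Introduction}

A section of a surface bundle over a surface is an embedded surface in a $4$-manifold, and its self-intersection number is constrained by the topology of the base. If the fiber genus $g$ and the base genus $h$ are positive, this number lies between $2-2h$ and $2h-2$. The upper bound holds for Lefschetz fibrations as well, and a section attaining it is called \emph{maximal}. The main theorem of Baykur, Korkmaz and Monden \cite[Theorems~1 and~15]{BKM} says that the whole range occurs as soon as $g\geq 2$. Here $\Sigma_g$ is the closed oriented surface of genus $g$.

\begin{theorem}[\cite{BKM}]\label{thm:main}
Let $g\geq 2$ and $h\geq 1$. Each integer $k$ with $|k|\leq 2h-2$ is the self-intersection number of a section of some $\Sigma_g$--bundle over $\Sigma_h$. If in addition $g\geq 8h-8$, then all these integers are realized by pairwise disjoint sections of a single bundle.
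\end{theorem}

What has to be shown is that the power $t_\delta^n$ of a boundary Dehn twist is a product of $\lfloor(|n|+3)/2\rfloor$ commutators. The proof in \cite{BKM} derives a generalized lantern relation on a five-holed sphere, raises it to a power, and rearranges the resulting word into commutators. Odd $n$ requires a second computation with a further lantern. Baykur \cite{Bay} later obtained the five-holed sphere relation from push maps, keeping the rearrangement and referring to \cite{BKM} for odd $n$.

The purpose of this article is to remove the generalized relation and both computations. The ordinary lantern relation reads $t_\delta=u_1u_2u_3$, where the $u_i$ and their inverses all belong to one conjugacy class $\C$ of commutators. Since $t_\delta$ is central, it follows that multiplication by $t_\delta$ turns \emph{any} element of $\C$ into a product of two. Hence $t_\delta^n$ is a product of $|n|+2$ elements of $\C$, and every two consecutive factors form a commutator. This is the entire construction; the details are in Subsection~\ref{ss:construction}.

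The ingredients are well known. Reading the lantern relation as a product of three bounding pair maps goes back to Johnson \cite{J}, and up to a boundary twist the $u_i$ are push maps of the kind used in \cite{Bay}. Grouping the twists of a lantern into two commutators, which is the case $n=1$, is an idea of Korkmaz and Ozbagci \cite{KO}. Our contribution is the induction within one conjugacy class, which deduces every exponent from this case.

Together with the bound on self-intersections, the construction determines the commutator length $\cl$ and the stable commutator length $\scl$.

\begin{theorem}[\cite{BKM}]\label{thm:cl}
Let $\delta$ be a boundary component of a compact connected oriented surface of genus at least two. In the mapping class group of this surface, $\cl(t_\delta^n)=\lfloor(|n|+3)/2\rfloor$ for all $n\neq0$, and so $\scl(t_\delta)=1/2$.
\end{theorem}

The bound was proved in \cite{BKM}, and for bundles by Bowden \cite{Bow}, with Seiberg--Witten theory. For bundles it also follows from the Milnor--Wood inequality, by an argument of Morita \cite{Mor}; see \cite{Bay,Ham}. Baykur \cite{Bay} remarks that Smith's method \cite{Sm} extends this to Lefschetz fibrations. To be self-contained, we include a proof along these known lines in Subsection~\ref{ss:bound}. Only Theorem~\ref{thm:cl} depends on it.

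Finally, the same elements $u_i$ give the remaining theorem from the introduction of \cite{BKM}, which is the case $k=2h-2$ of the following.

\begin{theorem}\label{thm:lf}
Let $g\geq2$, $h\geq1$ and $k\leq 2h-2$. There are relatively minimal genus--$g$ Lefschetz fibrations over $\Sigma_h$ with a section of self-intersection $k$ and with arbitrarily many critical points.
\end{theorem}

\noindent This is proved in Section~\ref{s:lf}. The idea of absorbing powers of chain relations into one commutator is taken from \cite{BKM}. Here one chain relation and one identity serve for all $g$ and $h$.

\section{Preliminaries}

\subsection{Mapping classes and monodromy}\label{ss:prelim}

Throughout, $\Sigma$ is a compact connected oriented surface of genus $g$, and $\delta$ is one of its boundary components. Its mapping class group $\Gamma(\Sigma)$ is formed with diffeomorphisms and isotopies fixing $\partial\Sigma$ pointwise. We compose from right to left, put $[\alpha,\beta]=\alpha\beta\alpha^{-1}\beta^{-1}$, and write $t_c$ for the right Dehn twist about a simple closed curve $c$. Thus $\varphi t_c\varphi^{-1}=t_{\varphi(c)}$, twists about disjoint curves commute, and $t_\delta$ is central. The least number of commutators with product $\varphi$ is $\cl(\varphi)$, and $\scl(\varphi)=\lim_{n\to\infty}\cl(\varphi^n)/n$.

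We use three standard facts. See \cite{FM} for the first two and \cite{GS,Sm} for the third.

\smallskip
\noindent(1) \emph{Lantern relation.} A four-holed sphere with boundary curves $\delta,a_1,a_2,a_3$, suitably numbered, contains simple closed curves $x_1,x_2,x_3$ such that $x_i,a_i,\delta$ bound a pair of pants for each $i$, and
\[
t_\delta\, t_{a_1}t_{a_2}t_{a_3}=t_{x_1}t_{x_2}t_{x_3}.
\]

\noindent(2) \emph{Chain relations} (needed only in Section~\ref{s:lf}). Let $c_1,\dots,c_r$ be a chain of simple closed curves: consecutive ones meet transversely once, and the others are disjoint. If $r=2l+1$, a regular neighborhood of the chain has genus $l$ and two boundary curves $d,d'$, and $(t_{c_1}\cdots t_{c_r})^{2l+2}=t_dt_{d'}$. If $r=2l$, it has genus $l$ and one boundary curve $d$, and $(t_{c_1}\cdots t_{c_r})^{4l+2}=t_d$.

\smallskip
\noindent(3) \emph{Monodromy.} Let $g\geq1$, and let $\delta_1,\dots,\delta_s$ be the components of $\partial\Sigma$. A relation
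\begin{equation}\label{eq:monodromy}
t_{\delta_1}^{-k_1}\cdots t_{\delta_s}^{-k_s}
=t_{v_1}\cdots t_{v_r}\,[\alpha_1,\beta_1]\cdots[\alpha_h,\beta_h]
\end{equation}
in $\Gamma(\Sigma)$ yields a genus--$g$ Lefschetz fibration over $\Sigma_h$ with $r$ critical points and with disjoint sections of self-intersections $k_1,\dots,k_s$. It is a surface bundle if $r=0$, and it is relatively minimal if all the $v_i$ are nonseparating. Conversely, a bundle or a Lefschetz fibration with such sections yields such a relation. Since conjugates of commutators are commutators, it does not matter where the twists stand among the commutators in \eqref{eq:monodromy}.

\subsection{The bound on self-intersections}\label{ss:bound}

The reader interested only in Theorems~\ref{thm:main} and~\ref{thm:lf} may skip this subsection. We first recall the action of Nielsen and Thurston; compare \cite{SW,Sm}.

\begin{lemma}\label{lem:order}
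If $g\geq1$, then $\Gamma(\Sigma)$ acts by order-preserving bijections on a nonempty totally ordered set $\Lambda$ so that
\begin{itemize}
\item[(a)] $t_c(p)\geq p$ for every simple closed curve $c$ and every $p\in\Lambda$;
\item[(b)] for all $p,q\in\Lambda$ there is an integer $n$ with $t_\delta^n(p)\leq q<t_\delta^{n+1}(p)$.
\end{itemize}
\end{lemma}

\begin{proof}
Give $\Sigma$ a hyperbolic metric with geodesic boundary, so that its universal cover is a convex region in the hyperbolic plane. Fix a boundary line $\tilde\delta$ over $\delta$. Let $\Lambda$ be the set of all other boundary lines, ordered from left to right as seen from $\tilde\delta$. A mapping class acts through the lift which fixes $\tilde\delta$ pointwise. This lift preserves the orientation, hence the order.

Let $c$ be a homotopically nontrivial simple closed curve in the interior, and let $\tilde c_1,\dots,\tilde c_r$ be its lifts separating $\tilde\delta$ from $p$, listed starting from $\tilde\delta$. Then $t_c(p)=\gamma_1\cdots\gamma_r(p)$, where $\gamma_i$ is the deck transformation translating $\tilde c_i$ one period to the right. Each $\gamma_i$ preserves the set of boundary lines beyond $\tilde c_i$ and moves none of them to the left. This proves (a). For $c$ parallel to $\delta$, the formula shows that $t_\delta$ acts on $\Lambda$ as the deck translation along $\tilde\delta$. Its forward and backward orbits converge to the two ends of $\tilde\delta$, which proves (b).
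\end{proof}

The two estimates in the next proof are those behind the Milnor--Wood inequality \cite{W,EHN}.

\begin{proposition}\label{prop:bound}
Let $g,h\geq1$. If $t_\delta^{-k}=P\,[\alpha_1,\beta_1]\cdots[\alpha_h,\beta_h]$ in $\Gamma(\Sigma)$, where $P$ is a possibly empty product of right Dehn twists, then $k\leq2h-2$.
\end{proposition}

\begin{proof}
Write $p+n$ for $t_\delta^n(p)$; these translations commute with the action. We claim that for all mapping classes $\alpha,\beta$ and all $q\in\Lambda$,
\begin{equation}\label{eq:wood}
\alpha\beta(q)>\beta\alpha(q)-2.
\end{equation}
Multiplying $\alpha$ or $\beta$ by a power of $t_\delta$ does not affect the claim, so by (b) we may assume that $\alpha(q)$ and $\beta(q)$ lie in $[q,q+1)$. Then $\alpha\beta(q)\geq q$ and $\beta\alpha(q)<q+2$, as required. Equivalently, $[\alpha,\beta](p)>p-2$ for \emph{every} $p$.

Next, $[\alpha,\beta](p)>p-1$ for \emph{some} $p$. Otherwise $\alpha\beta(q)\leq\beta\alpha(q)-1$ for all $q$, so that $\alpha^2\beta(q)\leq\alpha\beta\alpha(q)-1\leq\beta\alpha^2(q)-2$, contrary to \eqref{eq:wood} for $\alpha^2$ and $\beta$.

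Choose such a $p$ for $[\alpha_h,\beta_h]$. Applying the first estimate to the other commutators and (a) to $P$, we get $p-k>p-1-2(h-1)$. Hence $k<2h-1$.
\end{proof}

By \eqref{eq:monodromy}, this is the upper bound on self-intersections quoted in the introduction. For bundles, inverting the relation gives the lower bound.

\section{Boundary twists and surface bundles with prescribed sections}

From now on $g\geq2$.

\subsection{Powers of a boundary twist as products of commutators}\label{ss:construction}

Call an ordered pair $(x,a)$ of disjoint simple closed curves in the interior of $\Sigma$ a \emph{$\delta$--pair} if $x,a,\delta$ bound a pair of pants with connected complement. Put
\[
\C=\{\,t_xt_a^{-1} : (x,a)\text{ is a $\delta$--pair}\,\},
\]
and let $\C^m$ be the set of products of $m$ elements of $\C$.

We may build $\Sigma$ from a four-holed sphere with boundary $\delta,a_1,a_2,a_3$ by attaching, along all three $a_i$, a connected surface $Q$ of genus $g-2$ which carries any other components of $\partial\Sigma$. Each pair $(x_i,a_i)$ of the lantern is then a $\delta$--pair, as the complement of its pair of pants is $Q$ with another pair of pants attached. The $t_{a_i}$ commute with all seven twists, so the lantern relation becomes
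\begin{equation}\label{eq:lantern}
t_\delta=u_1u_2u_3,\qquad u_i=t_{x_i}t_{a_i}^{-1}\in\C.
\end{equation}

\begin{lemma}\label{lem:class}
The set $\C$ is a conjugacy class closed under inversion. Every element of $\C$ or of $\C^2$ is a commutator.
\end{lemma}

\begin{proof}
Any $\delta$--pair cuts $\Sigma$ into a pair of pants containing $\delta$ and a connected surface of genus $g-1$ containing the rest of $\partial\Sigma$. By the classification of surfaces, any $\delta$--pair is therefore carried to any other by an orientation-preserving diffeomorphism fixing $\partial\Sigma$ pointwise. So $\C$ is a conjugacy class. If $(x,a)$ is a $\delta$--pair, then so is $(a,x)$. Hence $\C$ is closed under inversion, and $t_xt_a^{-1}=[t_x,\varphi]$ for a $\varphi$ taking $(x,a)$ to $(a,x)$. Lastly, if $u,v\in\C$, then $v=\psi u^{-1}\psi^{-1}$ for some $\psi$, and $uv=[u,\psi]$.
\end{proof}

\begin{proposition}\label{prop:key}
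For every integer $n$ we have $t_\delta^n\,\C\subset\C^{|n|+1}$. Consequently $t_\delta^n$ is a product of $\lfloor(|n|+3)/2\rfloor$ commutators.
\end{proposition}

\begin{proof}
By \eqref{eq:lantern}, $t_\delta u_3^{-1}=u_1u_2$. Since $t_\delta$ is central and every element of $\C$ is conjugate to $u_3^{-1}$, conjugating this equation gives $t_\delta\,\C\subset\C^2$. Taking inverses gives $t_\delta^{-1}\C\subset\C^2$, and the first assertion follows by induction on $|n|$. In particular $t_\delta^n=(t_\delta^nu_1)u_1^{-1}\in\C^{|n|+2}$. Group these $|n|+2$ factors in consecutive pairs, with at most one left over, and apply Lemma~\ref{lem:class}.
\end{proof}

\subsection{Commutator length and stable commutator length}

\begin{proof}[Proof of Theorem~\ref{thm:cl}]
Proposition~\ref{prop:key} gives the upper bound. Let $h=\cl(t_\delta^n)=\cl(t_\delta^{-|n|})$, which is positive because $t_\delta$ has infinite order. By Proposition~\ref{prop:bound}, $|n|\leq2h-2$, that is, $h\geq\lfloor(|n|+3)/2\rfloor$. Dividing by $n$ and letting $n\to\infty$ gives $\scl(t_\delta)=1/2$.
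\end{proof}

\subsection{Surface bundles with prescribed sections}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $|k|\leq2h-2$, then $\lfloor(|k|+3)/2\rfloor\leq h$. So Proposition~\ref{prop:key} expresses $t_\delta^{-k}$ as a product of $h$ commutators, some of them possibly trivial. For $\partial\Sigma=\delta$ this is a relation \eqref{eq:monodromy} with $r=0$, and it yields a $\Sigma_g$--bundle over $\Sigma_h$ with a section of self-intersection $k$.

The second assertion follows by using disjoint supports, as in \cite{BKM}. Let $\Sigma$ have genus $g\geq2(4h-4)$ and boundary components $\delta_k$, $|k|\leq2h-2$. For the $4h-4$ nonzero values of $k$, choose pairwise disjoint genus two subsurfaces $Z_k$ with $\delta_k\subset\partial Z_k$. By Proposition~\ref{prop:key}, $t_{\delta_k}^{-k}=\prod_{j=1}^h[\alpha_{kj},\beta_{kj}]$ with all $\alpha_{kj},\beta_{kj}$ supported in $Z_k$. Mapping classes with disjoint supports commute, so
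\[
\prod_{|k|\leq 2h-2} t_{\delta_k}^{-k}
=\prod_{j=1}^h\Bigl[\,\prod_{k\neq0}\alpha_{kj},\ \prod_{k\neq0}\beta_{kj}\Bigr].
\]
This relation yields the required bundle and sections.
\end{proof}

\begin{remark}
The proof has a geometric reading. Relation \eqref{eq:lantern} describes a bundle with a section over a pair of pants, contributing $\pm1$ to the self-intersection according to the orientation of the base. Its three boundary monodromies are conjugate to each other and to their inverses, so copies of it can be glued in any pattern. The number $2h-2$ is the number of pairs of pants in a decomposition of $\Sigma_h$.
\end{remark}

\section{Lefschetz fibrations with many critical points}\label{s:lf}

Let $\partial\Sigma=\delta$, and keep the notation of \eqref{eq:lantern}. Put $w=t_{a_1}^2t_{a_2}^{-2}$, which commutes with $u_1$ and $u_2$, and let $N=2g(2g-1)-2$.

\begin{lemma}\label{lem:positive}
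Each of $T_1=u_1w$ and $T_2=u_2w^{-1}$ is a product of $N$ right Dehn twists about nonseparating curves.
\end{lemma}

\begin{proof}
The curves $x_1,a_1$ bound a subsurface of genus $g-1$, namely $Q$ with a pair of pants attached along $a_2$ and $a_3$. The curve $a_2$ does not separate this subsurface, which is therefore a regular neighborhood of a chain $c_1,\dots,c_{2g-1}$ with $c_1=a_2$. Let $W=t_{c_2}\cdots t_{c_{2g-1}}$. By the chain relation,
\[
T_1=t_{a_2}^{-2}\,t_{x_1}t_{a_1}=t_{c_1}^{-2}(t_{c_1}W)^{2g}
=(t_{c_1}^{-1}Wt_{c_1})\,W\,(t_{c_1}W)^{2g-2},
\]
and the last expression is a product of $N$ conjugates of the $t_{c_i}$. The same argument applies to $T_2=t_{a_1}^{-2}\,t_{x_2}t_{a_2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lf}]
For all $j,m\geq0$ we have
\begin{equation}\label{eq:absorb}
u_2^{-j}u_1^{-j}=T_2^m\,\bigl(u_2^{-j-m}u_1^{-j-m}\bigr)\,T_1^m,
\end{equation}
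because the powers of $w$ cancel. The middle factor is a commutator, since $u_1$ is conjugate to $u_2^{-1}$. By Lemma~\ref{lem:positive}, the right-hand side thus consists of one commutator and $2mN$ right twists about nonseparating curves.

It follows that $t_\delta^{2-2h}$ is a product of $h$ commutators and $2mN$ such twists. For $h=1$, this is \eqref{eq:absorb} with $j=0$. For $h\geq2$, use \eqref{eq:lantern} to write
\[
t_\delta^{2-2h}=\bigl(t_\delta^{3-2h}u_3^{-1}\bigr)\bigl(u_2^{-1}u_1^{-1}\bigr).
\]
The first factor lies in $\C^{2h-2}$ by Proposition~\ref{prop:key}, so it is a product of $h-1$ commutators. To the second factor apply \eqref{eq:absorb} with $j=1$.

If $k<2h-2$, multiply further by $t_\delta^{2h-2-k}$, which is a product of right twists about nonseparating curves by the relation for a chain of length $2g$. In all cases we obtain a relation \eqref{eq:monodromy} for $t_\delta^{-k}$ with $h$ commutators and at least $2mN$ twists, all about nonseparating curves. As $m$ is arbitrary, the theorem follows.
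\end{proof}

\end{document}
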